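\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Nbd}[2]{\mathcal N_{#1}(#2)}

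\title[Sharp projection bounds in every direction]{Sharp Projection Bounds in Every Direction\\ and a Quadratic Vitushkin Law\\ for a Deterministic Self-Similar Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We specify a finite, homogeneous, strongly separated system of planar similarities whose attractor $E$ has positive and finite length and satisfies
\[
\cH^1\bigl(\pi_\theta(\Nbd{\delta}{E})\bigr)\asymp(\log\delta^{-1})^{-1}
\]
for every direction $\theta$ and every $0<\delta\le1/2$, with uniform constants. Thus a deterministic self-similar set attains Mattila's universal lower bound for Favard length. Jia, Mangiapanello, Marshall, and Risner obtained each exponent below one, using a system that depends on the exponent, and asked for the endpoint. We answer both parts of their question. It follows that $\Fav(\Nbd{\delta}{E})\asymp\gamma(\Nbd{\delta}{E})^2$, where $\gamma$ is analytic capacity, and that the endpoint is attained for projections onto $k$-planes in $\R^d$ whenever $1\le k<d$.
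\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Write $\pi_\theta(z):=\re(e^{-\ii\theta}z)$ for $z\in\C$, and let $\Nbd{\delta}{K}$ be the closed $\delta$-neighbourhood of a compact set $K$. When $K\subset\C$, the mean length of its projections,
\[
\Fav(K):=\frac1\pi\int_0^\pi\cH^1(\pi_\theta(K))\,d\theta,
\]
is called its \emph{Favard length}. Suppose that $0<\cH^1(K)<\infty$. If $K$ is purely unrectifiable, Besicovitch's projection theorem gives $\Fav(\Nbd{\delta}{K})\to0$. Mattila \cite{Mat} showed that the decay can never be faster than logarithmic:
\begin{equation}\label{eq:mattila}
\Fav(\Nbd{\delta}{K})\gtrsim_K(\log\delta^{-1})^{-1},\qquad 0<\delta\le1/2.
\end{equation}
Several random sets attain this rate. To our knowledge, the order of decay has not been determined for any purely unrectifiable deterministic self-similar $1$-set. We determine it for one such set, in each direction separately.

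\subsection{The endpoint exponent}
For each $\alpha<1$, Jia, Mangiapanello, Marshall, and Risner \cite[Theorem~1.1]{JMMR} constructed a self-similar $1$-set $E_\alpha$ with
\[
\sup_\theta\cH^1\bigl(\pi_\theta(\Nbd{\delta}{E_\alpha})\bigr)\lesssim_\alpha(\log\delta^{-1})^{-\alpha}.
\]
Their number of maps tends to infinity as $\alpha\to1$. They asked whether an explicit system can reach $\alpha=1$, either for Favard length or uniformly in $\theta$ \cite[Question~7.2]{JMMR}. As they note, the first part is the existence form of a question of Peres and Solomyak \cite[Question~7.3]{PS}. The answer to both parts is yes.

\begin{theorem}\label{thm:main}
The $L$ similarities \eqref{eq:maps}, each of ratio $L^{-1}$, map the closed unit disk to pairwise disjoint disks in its interior. Their attractor $E$ is noncollinear and purely $1$-unrectifiable, and $0<\cH^1(E)<\infty$. There are constants $c,C>0$ such that
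\begin{equation}\label{eq:main}
\frac{c}{\log\delta^{-1}}\le\cH^1\bigl(\pi_\theta(\Nbd{\delta}{E})\bigr)\le\frac{C}{\log\delta^{-1}}
\end{equation}
for every $\theta\in[0,\pi)$ and every $\delta\in(0,1/2]$.
\end{theorem}

By \eqref{eq:mattila}, no compact set of positive length satisfies an upper bound of smaller order.

Let $\gamma$ denote analytic capacity. The sets in \cite{JMMR} satisfy $\Fav\lesssim\gamma^{2\alpha}$ along their neighbourhoods, and it is shown there that exponents above two are impossible in their class. Our set belongs to that class and has exponent exactly two.

\begin{corollary}\label{cor:capacity}
One has $\Fav(\Nbd{\delta}{E})\asymp\gamma(\Nbd{\delta}{E})^2$ for all $\delta\in(0,1)$.
\end{corollary}

\subsection{The defining similarities}
Put
\[
T:=10^{10},\quad S:=T^{2T},\quad q:=S^{T-10},\quad M:=q^{200},\quad L:=M^{10}q=q^{2001}.
\]
Let $r_h:=M$ for $1\le h\le10$ and $r_h:=S$ for $10<h\le T$. With $\ell_h:=(r_1\cdots r_h)^{-1}$, so that $\ell_T=L^{-1}$, define
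\[
e_h:=\tfrac12\ell_he^{\ii\pi h/T}\quad(1\le h<T),\qquad e_T:=3\ell_Te^{\ii\pi}.
\]
The alphabet is $\cA:=\prod_{h=1}^T\{0,\ldots,r_h-1\}$, which has $L$ letters. We call the first ten digits of a letter $a=(a_1,\ldots,a_T)$ \emph{free}. The other digits determine its \emph{type}
\[
t(a):=\sum_{h=11}^Ta_hS^{h-11}\in\{0,\ldots,q-1\}.
\]
The similarities are
\begin{equation}\label{eq:maps}
F_a(z):=L^{-1}e^{\ii\vartheta_{t(a)}}z+b_a,\qquad b_a:=\sum_{h=1}^Ta_he_h,\qquad\vartheta_t:=\frac\pi T\,2^{t/q}.
\end{equation}
The parameters are chosen to leave room in every estimate, and we have not tried to make them small.

\subsection{Projections onto $k$-planes}
Let $P_V$ be the orthogonal projection onto a plane $V$ in the Grassmannian $\mathcal G(d,k)$. The product construction of \cite[Section~8]{JMMR} carries the endpoint to all dimensions.

\begin{theorem}\label{thm:lift}
Let $1\le k<d$ and $E^{(k)}:=E\times[0,1]^{k-1}\times\{0\}^{d-k-1}$. Then $E^{(k)}$ is the attractor of a homogeneous system with the open set condition, $0<\cH^k(E^{(k)})<\infty$, and
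\[
\sup_{V\in\mathcal G(d,k)}\cH^k\bigl(P_V(\Nbd{\delta}{E^{(k)}})\bigr)\asymp_k(\log\delta^{-1})^{-1},\qquad0<\delta\le1/2.
\]
\end{theorem}

\subsection{Related work}
\subsubsection{Deterministic sets}
The first quantitative upper bounds for self-similar sets are due to Peres and Solomyak \cite{PS}. For the $N$th four-corner iterate, Nazarov, Peres, and Volberg \cite{NPV} proved the bound $N^{-1/6+\varepsilon}$, which Marshall \cite{Marshall} improved to $N^{-1/5+\varepsilon}$. See \cite{BLV} for other product sets. Bateman and Volberg \cite{BV} proved the lower bound $(\log N)/N$, so the four-corner set does not satisfy \eqref{eq:main}.

For systems with Diophantine rotations, Ero\u glu \cite{Eroglu} obtained bounds uniform in the direction by using a prefix to turn a group of cylinders. The closest work to ours is \cite{JMMR}, where the group is a long collinear row. In dimension greater than one, Jin and Sahlsten \cite{JS} give Diophantine conditions under which every projection has positive length.

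\subsubsection{Random sets}
The rate \eqref{eq:mattila} holds in expectation for the models of \cite{PS,Zhang,VV}. Chang, Shmerkin, and Suomala \cite{CSS} proved that it holds almost surely for a wide class of models, and \cite{CDD} treats non-homogeneous ones. These constructions make new random choices at every generation. The cylinders meeting a line then resemble a critical branching process, which survives $n$ generations with probability about $1/n$.

\subsubsection{Ideas used here}
Guided by the branching picture of \cite{PS,CSS}, we show that a fixed proportion of the cylinders of depth $2n$ each share their projection with $\gtrsim n$ others. We count overlapping pairs and triples according to the level at which they separate, as is done for pairs in \cite{BV}, and apply the second moment method.

Conditioning on the types turns the natural measure into a convolution. This device comes from Galicer, Saglietti, Shmerkin, and Yavicoli \cite{GSSY}. The free digits give the convolution a Fourier transform with small $L^1$ norm, as in the study of restricted digits \cite{Maynard}. From \cite{JMMR} we take the algebraic angles and the use of their equidistribution, following Hensley and Su \cite{HS}, to obtain uniformity in $\theta$. Passing from high multiplicity to small projections by iteration is a step shared with \cite{NPV,JMMR}.

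The new ingredients are a joint Fourier estimate for two or three differently rotated convolutions (Proposition~\ref{prop:fourier}) and its use on windows of only $O(\log n)$ levels. It shows that overlap counts stabilize soon after the cylinders separate. Equidistribution of orientations at scales polynomial in $n$ therefore controls overlaps at scale $L^{-n}$.

\subsection{Notation and organization}
Constants in $\lesssim$ and $\asymp$ depend only on the system \eqref{eq:maps}. They never depend on an angle, a word, or a level. We write $\|x\|:=\dist(x,\Z)$. All probabilities refer to uniform choices of symbols.

Section~\ref{sec:geometry} contains the geometry of the system, and Section~\ref{sec:fourier} the Fourier estimates. Pairs and triples are counted in Section~\ref{sec:weights}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds for the iterates. Section~\ref{sec:conclusion} deduces the results stated above.

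\section{Cylinders and their geometry}\label{sec:geometry}
Let $D$ be the closed unit disk. For a word $u\in\cA^m$, write the corresponding composition as $F_u(z)=L^{-m}e^{\ii\Theta_u}z+b_u$, and put
\[
D_u:=F_u(D),\qquad E_m:=\bigcup_{u\in\cA^m}D_u.
\]
The prefix of $u$ of length $l$ is $u|l$. The orientation $\Theta_u$ is the sum of the angles of the letters, so it depends only on their types. Each sequence of $m$ types is shared by $(L/q)^m$ words.

\begin{lemma}\label{lem:separation}
The disks $D_a$, $a\in\cA$, lie in $\frac34D$ and have mutual distances at least $L^{-1}$.
\end{lemma}
\begin{proof}
Since $(r_h-1)\ell_h=\ell_{h-1}-\ell_h$, with $\ell_0=1$, we have $|b_a|\le\frac12+3S/L$ and
\begin{equation}\label{eq:tail}
\sum_{h'>h}(r_{h'}-1)|e_{h'}|\le3\ell_h.
\end{equation}
Suppose that $a$ and $a'$ first differ in digit $h$. If $h=T$, then $|b_a-b_{a'}|\ge3/L$. Otherwise the component of $b_a-b_{a'}$ perpendicular to $e_{h+1}$ has modulus at least
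\[
\tfrac12\ell_h\sin(\pi/T)-3\ell_{h+1}\ge\ell_{h+1}(S/T-3)\ge3/L.\qedhere
\]
\end{proof}

Given an angle $\phi$, denote the projected centers by $x_u:=\re(e^{\ii\phi}b_u)$. Then
\begin{equation}\label{eq:concat}
x_{uv}=x_u+L^{-|u|}\re\bigl(e^{\ii(\phi+\Theta_u)}b_v\bigr),\qquad|b_v|\le1.
\end{equation}
The next lemma says that no line meets many cylinders. Set $H:=q^{10^{-6}}$.

\begin{lemma}\label{lem:thin}
For every $\phi$ and every interval $I$ of length $2L^{-m}$,
\[
\#\{u\in\cA^m:x_u\in I\}\lesssim H^m.
\]
\end{lemma}
\begin{proof}
Consider the tree of prefixes of these words. By \eqref{eq:concat}, the projected centers of its vertices of length $l$ lie in an interval of length $4L^{-l}$. Fix a vertex $z$ and put $\alpha=\phi+\Theta_z$. For its children $za$, the numbers $\re(e^{\ii\alpha}b_a)$ lie in an interval of length $4/L$.

Call $h$ degenerate at $z$ if $\dist(\alpha+\pi h/T,\pi/2+\pi\Z)<\pi/(2T)$. At most one $h$ is degenerate, and the others satisfy $|\cos(\alpha+\pi h/T)|\ge1/T$. Once $a_1,\ldots,a_{h-1}$ are chosen, \eqref{eq:tail} confines $a_h\re(e^{\ii\alpha}e_h)$ to an interval of length $7\ell_h$. A nondegenerate digit therefore has at most $15T$ possible values. Since $(15T)^T\le S$, the vertex $z$ has at most $SM$ children if some $h\le10$ is degenerate, and at most $S^2$ otherwise.

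Along a branch, $\alpha$ increases at each step by an amount in $[\pi/T,2\pi/T)$. Two vertices at which the same $h$ is degenerate are thus at least $T/4$ steps apart. The product of the numbers of children along any branch is consequently at most $S^{2m}M^{10+40m/T}$. This also bounds the number of leaves, because a uniformly random descent reaches each leaf with probability at least its reciprocal. Finally,
\[
S^2M^{40/T}=q^{2/(T-10)+8000/T}\le H.\qedhere
\]
\end{proof}

\section{Orientations and Fourier estimates}\label{sec:fourier}
\subsection{Distribution of orientations}
We use the classical fact that $(2^{1/q},\ldots,2^{(q-1)/q})$ is badly approximable:
\begin{equation}\label{eq:BA}
\max_{1\le t<q}\|k2^{t/q}\|\gtrsim|k|^{-1/(q-1)},\qquad k\in\Z\setminus\{0\}.
\end{equation}
See \cite[Chapter~V]{Cassels}, or \cite[Lemma~5.1]{JMMR} for this vector with an explicit constant.

\begin{lemma}\label{lem:mixing}
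Let $\Theta$ be the sum of the angles of $J\ge1$ independent uniform types. For every $2\pi$-periodic Lipschitz function $g$,
\[
\Bigl|\E g(\Theta)-\frac1{2\pi}\int_0^{2\pi}g\Bigr|\lesssim J^{-q/5}\Lip(g).
\]
\end{lemma}
\begin{proof}
We have $\E e^{\ii k\Theta}=\lambda_k^J$, where $\lambda_k=q^{-1}\sum_te^{\ii k\vartheta_t}$. For $k\ne0$, the inequality $\|2Tx\|\le2T\|x\|$ and \eqref{eq:BA} give
\[
1-|\lambda_k|^2=q^{-2}\sum_{t,t'}\bigl(1-\cos k(\vartheta_t-\vartheta_{t'})\bigr)
\gtrsim\max_t\Bigl\|\frac{k(2^{t/q}-1)}{2T}\Bigr\|^2\gtrsim|k|^{-2/(q-1)}.
\]
Thus $|\lambda_k|^J\le e^{-c\sqrt J}$ for $0<|k|\le K:=\lfloor J^{(q-1)/4}\rfloor$. Replace $g$ by its Fej\'er mean of order $K$. The uniform error is $O(\Lip(g)\log(2K)/K)$, and the nonzero frequencies contribute $O(\Lip(g)Ke^{-c\sqrt J})$.
\end{proof}

A \emph{tuple} is an ordered pair or triple $\bu=(u^1,\ldots,u^p)$ of distinct words with a common length, called its \emph{level}. It is \emph{born at} $j$ if $j$ is the least length at which the prefixes are pairwise distinct. It is \emph{newborn} if its level is $j$. A level $l$ is \emph{parallel} for $\bu$ if
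\[
|\sin(\Theta_{u^\sigma|l}-\Theta_{u^{\sigma'}|l})|<q^{-2}\quad\text{for some }\sigma\ne\sigma'.
\]
The \emph{$s$-window} of a tuple of level $m$ consists of the levels $m-s,\ldots,m-1$.

\begin{lemma}\label{lem:parallel}
Extend a pair of level $j$ to level $m\ge j+s$ using independent uniform types. The probability that more than $s/60$ levels of its $s$-window are parallel is $\lesssim q^{-s/100}$.
\end{lemma}
\begin{proof}
The angles $\vartheta_t$ lie in an interval of length $\pi/T$, and their gaps exceed $2/(Tq)>\pi q^{-2}$. So each level after $j$ is parallel with conditional probability at most $1/q$, given the earlier types. A union bound over subsets of the window gives $2^sq^{1-s/60}$, and $2\le q^{1/150}$.
\end{proof}

\subsection{A joint Fourier estimate}
Let $\bu$ be a tuple of level $m\ge s$. Choose $U^\sigma$ independently and uniformly among the words with the same types as $u^\sigma$, and put
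\begin{equation}\label{eq:X}
X_\sigma:=L^{m-s}(x_{U^\sigma}-x_{U^\sigma|m-s}).
\end{equation}
Then $|X_\sigma|\le1$, and $X_\sigma$ is independent of $U^\sigma|m-s$. For $\xi\in\R^{p-1}$, set $\xi_p:=-\sum_{\sigma<p}\xi_\sigma$ and $|\xi|:=\max_{\sigma\le p}|\xi_\sigma|$. With $\chi(t):=\min\{t,t^{-4}\}$, define
\[
\cE_s(\bu):=\int_{\R^{p-1}}\chi(L^{-s}|\xi|)\prod_{\sigma=1}^p\bigl|\E e^{2\pi\ii\xi_\sigma X_\sigma}\bigr|\,d\xi.
\]
This quantity depends only on $\phi$ and the types, and is unchanged by reordering $\bu$. Since $|\partial_\phi X_\sigma|\le1$, its Lipschitz constant in $\phi$ is $\lesssim L^{3s}$.

\begin{proposition}\label{prop:fourier}
If at most $s/20$ levels of the $s$-window of $\bu$ are parallel, then
\[
\int_0^{2\pi}\cE_s(\bu)\,d\phi\lesssim L^{-s/2}.
\]
\end{proposition}
\begin{proof}
Let $\kappa(y):=\min\{1,\dist(y,2M\Z)^{-1}\}$. It satisfies $\kappa(y+y')\le(1+|y'|)\kappa(y)$, and its integral over a period is $2+2\log M$. Summing a geometric series for each free digit gives
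\begin{equation}\label{eq:product}
\prod_\sigma\bigl|\E e^{2\pi\ii\xi_\sigma X_\sigma}\bigr|\le\prod_{l=0}^{s-1}\prod_{h=1}^{10}f_{l,h},\qquad
f_{l,h}:=\prod_{\sigma=1}^p\kappa\Bigl(\frac{g_\sigma}{L^lM^{h-1}}\Bigr).
\end{equation}
Here, suppressing $l$ and $h$ from the notation,
\[
g_\sigma:=\xi_\sigma\cos(\phi+\alpha_\sigma+\pi h/T),\qquad\alpha_\sigma:=\Theta_{u^\sigma|m-s+l}.
\]

The region $|\xi|\le L$ contributes $O(L^{-s})$. Fix a dyadic $R\ge L$, define $r\ge0$ by $L^{r+1}\le R<L^{r+2}$, and use the coordinates $(\xi,\eta)\in\R^p$ with $\eta=R\phi$. The region
\[
\{R/2<|\xi|\le R,\ 0\le\eta\le2\pi R\}
\]
is covered by $O(1)$ cubes of side $L^r$ that meet it. Fix one of them, $Q_0$. On $Q_0$ we have $|\xi|\le2R$ and $\max_{\sigma<p}|\xi_\sigma|\ge R/5$. The first partial derivatives of $g_\sigma$ are bounded there by $2$, and the second ones by $2/R$.

\emph{The Jacobian.} Suppose that the level $m-s+l$ is not parallel. Let $J_h$ be the Jacobian determinant of $(g_1,\ldots,g_p)$. If $p=2$, then
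\[
|J_h|=R^{-1}|\xi_1\sin(\alpha_1-\alpha_2)|\ge q^{-2}/5.
\]
If $p=3$, write $c_\sigma,s_\sigma$ for the cosine and sine of $\phi+\alpha_\sigma+\pi h/T$. Using $\xi_3=-\xi_1-\xi_2$, we find
\[
-RJ_h=\xi_1s_1c_2c_3+\xi_2c_1s_2c_3+\xi_3c_1c_2s_3=\re\bigl(Ze^{\ii(\phi+\pi h/T)}\bigr),
\]
where
\[
Z=\xi_1\sin(\alpha_1-\alpha_3)e^{\ii\alpha_2}+\xi_2\sin(\alpha_2-\alpha_3)e^{\ii\alpha_1}.
\]
Taking components perpendicular to $e^{\ii\alpha_1}$ and to $e^{\ii\alpha_2}$ shows that $|Z|\ge Rq^{-4}/5$. At the center of $Q_0$, therefore, $|J_h|\ge q^{-4}/(5T)$ for all but at most one $h\le10$. The derivative bounds show that $J_h$ varies by at most $10^3/L$ on $Q_0$. For either value of $p$, we conclude that at least nine values of $h$ satisfy
\begin{equation}\label{eq:jacobian}
|J_h|\ge q^{-5}\quad\text{throughout }Q_0.
\end{equation}

\emph{Subdivision.} Divide $Q_0$ successively down to unit cubes. We pass from side $L^{l+1}$ to side $L^l$ in eleven steps: one of ratio $q$, followed by ten of ratio $M$. For $l<s$, attach the function $f_{l,h}$ to the step from side $M\lambda$ to side $\lambda=L^lM^{h-1}$. Attach the function $1$ to all other steps. The \emph{cost} of a step with function $f$ is the maximum, over its parent cubes $Q$, of $\sum_{Q'}\sup_{Q'}f$, where $Q'$ ranges over the children of $Q$. Summing from the finest scale upward shows that the integral of \eqref{eq:product} over $Q_0$ is at most the product of the costs. A step never costs more than the cube of its ratio.

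Consider a step for which \eqref{eq:jacobian} holds. Let $\tilde g_\sigma$ be the affine Taylor approximation of $g_\sigma$ at the center of $Q$. Since $M\lambda\le R/L$, the error on $Q$ is at most $3(M\lambda)^2/R\le\lambda$. For $z,z'$ in the same child, it follows that $|g_\sigma(z)-\tilde g_\sigma(z')|\le7\lambda$. Each $\tilde g_\sigma/\lambda$ maps $Q$ into an interval of length $6M$. An affine change of variables now gives
\[
\sum_{Q'}\sup_{Q'}f_{l,h}\le8^p\lambda^{-p}\int_Q\prod_\sigma\kappa(\tilde g_\sigma/\lambda)\le q^5\bigl(48(1+\log M)\bigr)^3\le q^6.
\]
The eleven steps for a nonparallel level thus cost at most $q^{54}M^3q^3=q^{657}\le L^{1/3}$. For any other $l$ they cost at most $L^3$.

\emph{Summation.} Since $d\phi=d\eta/R$, the shell $R/2<|\xi|\le R$ contributes
\[
\lesssim\chi(L^{r-s})\,L^{-r}\,L^{\min\{r,s\}/3+3s/20+3\max\{r-s,0\}}\le L^{-31s/60}L^{-|r-s|/3}.
\]
Each $r$ corresponds to $O(1)$ shells, so the sum is $O(L^{-s/2})$.
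\end{proof}

Suppose that $\phi$ is a fixed angle plus the angles of $J$ independent uniform types, and that $J^{-q/5}\lesssim L^{-4s}$. Under the hypothesis of Proposition~\ref{prop:fourier}, Lemma~\ref{lem:mixing} and Markov's inequality give
\begin{equation}\label{eq:markov}
\Prob_\phi\bigl(\cE_s(\bu)>L^{-s/4}\bigr)\lesssim L^{-s/4}.
\end{equation}

\section{Overlapping pairs and triples}\label{sec:weights}
\subsection{Weights}
Fix a smooth function $\psi\ge0$ of integral one, supported in $[-4,4]$ and positive on $[-3,3]$. For $y\in\R^{p-1}$, put $\psi_p(y):=\prod_{\sigma<p}\psi(y_\sigma)$. The \emph{weight} of a tuple of level $m$ is
\[
\wt(\bu):=L^{-m}\psi_p(\Delta\bu),\qquad\Delta\bu:=\bigl(L^m(x_{u^\sigma}-x_{u^p})\bigr)_{\sigma<p}.
\]
The weight of a family of tuples is the sum of their weights. Words of length $m$ are \emph{close} if their projected centers are pairwise within $3L^{-m}$. Every tuple has weight $\lesssim L^{-m}$, and a close tuple has weight $\asymp L^{-m}$. If $\Delta\bu\in[-4,4]^{p-1}$, then \eqref{eq:concat} shows that the prefixes of any smaller length are close.

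Fix a tuple $\bv$ of level $i$, and let $\omega$ prescribe the types of all later letters in each of its words. For $l\ge i$, define
\[
\Sigma_l(\Psi):=q^{p(l-i)}L^{-l}\sum_{\bu}\Psi(\Delta\bu),\qquad G_l:=\Sigma_l(\psi_p),
\]
where $\bu$ runs over the extensions of $\bv$ to level $l$ with types $\omega$. When $\omega$ is uniformly random, $\E_\omega G_l$ is the weight of all extensions of $\bv$ to level $l$. We have the preliminary bounds
\begin{equation}\label{eq:crude}
\E_\omega G_l\lesssim H^{2(l-i)}\wt(\bv),\qquad G_l\lesssim q^{4(l-i)}\wt(\bv).
\end{equation}
Indeed, for $l>i$ all terms vanish unless $\bv$ is close. There are $L^{l-i}$ choices of $u^p$, and Lemma~\ref{lem:thin}, applied inside each other cylinder, leaves $O(H^{l-i})$ choices for each other word. This gives the first bound. The second follows from $G_l\le q^{3(l-i)}\E_\omega G_l$.

\begin{lemma}\label{lem:cancel}
Let $d,s\ge1$ and $l\ge i+s$. Let $\Psi$ be a convex combination of functions $y\mapsto L^{d(p-1)}\psi_p(L^d(y+c))$ with $c\in[-2,2]^{p-1}$. Then
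\[
|\Sigma_l(\Psi)-G_l|\lesssim L^{4d}\,\cE_s(\bu)\,G_{l-s},
\]
where $\bu$ is any extension of $\bv$ to level $l$ with types $\omega$. In particular,
\begin{equation}\label{eq:increment}
|G_{l+1}-G_l|\lesssim\cE_s(\bu)\,G_{l-s}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\Psi_0=\Psi-\psi_p$ is supported in $[-4,4]^{p-1}$ and has integral zero. Together with the smoothness of $\psi$, this gives $|\widehat{\Psi_0}(\xi)|\lesssim L^{4d}\chi(|\xi|)$.

Group the terms of $\Sigma_l(\Psi_0)$ by their prefix $\mathbf z$ of level $l-s$. Only close $\mathbf z$ contribute. Each has $(L/q)^{ps}$ extensions, and the average of $\Psi_0(\Delta\bu)$ over them is
\[
\E\,\Psi_0\bigl(L^s(\Delta\mathbf z+(X_\sigma-X_p)_{\sigma<p})\bigr),
\]
with $X_\sigma$ as in \eqref{eq:X}. By Fourier inversion its modulus is $\lesssim L^{4d}L^{-s(p-1)}\cE_s(\bu)$. The contribution of $\mathbf z$ is therefore
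\[
\lesssim L^{4d}\cE_s(\bu)\,q^{p(l-s-i)}L^{-(l-s)}\asymp L^{4d}\cE_s(\bu)\,q^{p(l-s-i)}\wt(\mathbf z).
\]
Summing over $\mathbf z$ proves the first assertion. For \eqref{eq:increment}, sum over the last letters in $G_{l+1}$. By \eqref{eq:concat}, and because the orientations depend only on the types, the result is $\Sigma_l(\Psi)$ for a function $\Psi$ of the stated form with $d=1$.
\end{proof}

\subsection{Regular tuples}
Through the end of Section~\ref{sec:upper}, fix $\theta$ and a sufficiently large integer $n$; the threshold does not depend on $\theta$. Let
\begin{equation}\label{eq:phi}
\phi:=\Theta_z-\theta,\qquad z\text{ uniform in }\cA^n.
\end{equation}
An \emph{expected} weight is an average over this $\phi$. Put
\[
w:=\lceil2000\log_qn\rceil,\qquad W:=20w.
\]
Then $q^w\asymp n^{2000}$, and our choice of parameters gives
\begin{equation}\label{eq:sizes}
q^{-w/100}\le n^{-20},\qquad H^{2W}\lesssim n^{1/10},\qquad J^{-q/5}\lesssim L^{-10W}\ \text{ if }J\ge\sqrt n/2.
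\end{equation}

\begin{definition}
A tuple $\bu$ of level $m\le n$, born at $j$, is \emph{faulty} if one of the following holds.
\begin{enumerate}
\item[(F1)] It is a pair, $m\ge j+w$, and more than $w/60$ levels of its $w$-window are parallel.
\item[(F2)] It is a pair, $m\ge j+W$, and $\cE_W(\bu)>L^{-W/4}$.
\item[(F3)] It is a triple, $m\ge j+w$, and $\cE_w(\bu)>L^{-w/4}$.
\end{enumerate}
The \emph{subtuples} of $\bu$ are the tuples obtained by keeping at least two of its words and passing to prefixes of a common length. They include $\bu$ itself. We call $\bu$ \emph{regular} if it has no faulty subtuple, and \emph{critical} if it is its own only faulty subtuple.
\end{definition}

These properties depend only on $\phi$, the types, and the levels at which the words separate. They are unaffected by reordering.

The weight of regular extensions is almost constant after one window. Given $\bv$ of level $i$ and $\omega$, let $s=W$ for a pair and $s=w$ for a triple, and put $G^*:=\sum_{l=i}^{i+s}G_l$.

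\begin{lemma}\label{lem:freeze}
Let $i\le m\le n$, and suppose that the extensions of $\bv$ with types $\omega$ are not faulty at any level below $m$. Then $G_l\le2G^*$ for $i\le l\le m$. If $m\ge i+s$, then also
\[
|G_m-G_{i+s}|\le n^{-10}G^*.
\]
\end{lemma}
\begin{proof}
For $l\le i+s$ we have $G_l\le G^*$. For $i+s\le l<m$, \eqref{eq:increment} gives $|G_{l+1}-G_l|\le CL^{-w/4}G_{l-s}$. Since $2CnL^{-w/4}\le n^{-10}$, both claims follow by induction on the level.
\end{proof}

\subsection{Pairs}
\begin{lemma}\label{lem:pairs}
For $1\le j\le m\le n$, the regular pairs of level $m$ born at $j$ have expected weight $\lesssim1$. If $m=n$ and $j\le n-W$, their expected weight is $\gtrsim1$. The family of all critical pairs has expected weight $\lesssim n^{-16}$.
\end{lemma}
\begin{proof}
There are $\asymp L^j$ newborn pairs $\bv$ of level $j$. Let $\bu$ extend one of them to a level $l\le j+W$. By Lemma~\ref{lem:separation}, $|b_{u^1}-b_{u^2}|\asymp L^{-j}$. As a function of $\phi$ on the circle, $\psi(\Delta\bu)$ therefore has mean $\asymp L^{j-l}$ and Lipschitz constant $\lesssim L^W$. By Lemma~\ref{lem:mixing} and \eqref{eq:sizes}, its expectation is also $\asymp L^{j-l}$. There are $(L/q)^{2(l-j)}$ extensions with given types, so
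\begin{equation}\label{eq:initial}
\E_\phi G_l\asymp L^{-j}\qquad\text{for every }\omega\text{ and }j\le l\le j+W.
\end{equation}

Let $\mathcal I$ be the event that the extensions of $\bv$ to level $n$ with types $\omega$ are not regular. We claim that
\begin{equation}\label{eq:irregular}
\sum_{\bv}\E_\omega\E_\phi[G^*\one_{\mathcal I}]\lesssim n^{-18}.
\end{equation}
The event that (F1) occurs at some level does not depend on $\phi$. By Lemma~\ref{lem:parallel} it has probability $\lesssim n^{-19}$, so \eqref{eq:initial} bounds its contribution by $O(Wn^{-19})$. For every other $\omega$, each window tested in (F2) is a union of twenty windows tested in (F1), and has at most $W/60$ parallel levels. By \eqref{eq:markov} and \eqref{eq:crude}, these $\omega$ contribute $\lesssim nq^{4W}L^{-W/4}\le nq^{-W}$. This proves \eqref{eq:irregular}.

For $m\le j+W$, the upper bound follows from \eqref{eq:initial}. For larger $m$, use $G_m\le G_{j+W}+n^{-10}G^*$ from Lemma~\ref{lem:freeze} and then \eqref{eq:initial}. For the lower bound, the same lemma gives
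\[
G_n\one_{\mathcal I^c}\ge G_{j+W}-n^{-10}G^*-G^*\one_{\mathcal I},
\]
and we apply \eqref{eq:initial} and \eqref{eq:irregular}. Finally, if the extensions to level $m$ are critical, then $G_m\le2G^*\one_{\mathcal I}$. Summing \eqref{eq:irregular} over $j$ and $m$ proves the last claim.
\end{proof}

\subsection{Triples}
Every triple can be reordered so that $(u^2,u^3)$ is born no earlier than the other two pairs. We call such a triple \emph{standard}. It has \emph{shape} $(j,k)$ if $(u^1,u^3)$ is born at $j$ and $(u^2,u^3)$ at $k$. Thus $j\le k$, and the triple is born at $k$. Its prefix $\bv$ of level $k$ is determined by $(v^1,v^3)$ and the last letter of $v^2$, and $\wt(\bv)\lesssim\wt(v^1,v^3)$.

\begin{lemma}\label{lem:critical}
The family of all critical standard triples has expected weight $\lesssim n^{-16}$.
\end{lemma}
\begin{proof}
Fix the shape $(j,k)$ and the level $m$. Divide the triples into classes according to the pair $(u^1|j,u^3|j)$, the $k$th letter of $u^2$, and the types of all letters. There are $\lesssim L^jq^{2(k-j)+3(m-k)}$ classes. For each $\phi$, either all triples of a class are critical or none is.

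Suppose that a class is critical. Apply Lemma~\ref{lem:freeze} and the second bound in \eqref{eq:crude}, first to each of its prefixes $\bv$ of level $k$ and then to the pair $(u^1|j,u^3|j)$. The weight of the class is
\[
\lesssim q^{-3(m-k)}q^{4w}\sum_{\bv}\wt(v^1,v^3)\lesssim q^{-3(m-k)-2(k-j)}q^{4w+4W}L^{-j}.
\]
If the class is critical for some $\phi$, then $m\ge k+w$ and none of its three pairs satisfies (F1). At most $w/20$ levels of its $w$-window are therefore parallel. By \eqref{eq:markov}, the class is critical with probability $\lesssim L^{-w/4}$. Summing over the classes and over $j,k,m$ gives $O(n^3q^{84w}L^{-w/4})=O(n^3q^{-w})$.
\end{proof}

\begin{lemma}\label{lem:triples}
For each $m\le n$, the regular standard triples of level $m$ have expected weight $\lesssim n^2$.
\end{lemma}
\begin{proof}
Fix a shape $(j,k)$ with $k\le m$. For $k\le l\le k+w$, let $Y_l$ be the weight of all standard triples of this shape and of level $l$ for which $(u^1|k,u^3|k)$ is regular. Apply Lemma~\ref{lem:freeze} to the prefixes of level $k$ and average over the later types. The regular triples of this shape and of level $m$ then have weight at most
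\[
Y_{\min\{m,k+w\}}+n^{-10}\sum_{l=k}^{k+w}Y_l.
\]
The first bound in \eqref{eq:crude} and Lemma~\ref{lem:pairs} give $\E_\phi Y_l\lesssim H^{2w}\lesssim n^{1/10}$. This suffices for the $O(n^{3/2})$ shapes with $k-j<\sqrt n$. It remains to show that $\E_\phi Y_l\lesssim1$ when $k-j\ge\sqrt n$.

Put $d=l-k+1\le w+1$. A triple counted in $Y_l$ has the form $(y'z^1,yz^2,yz^3)$. Here $(y',y)$ is a regular pair of level $k-1$ born at $j$, each $z^\sigma$ lies in $\cA^d$, and $z^2,z^3$ have different first letters. Summing over such $z^2,z^3$, define
\[
\rho(\alpha):=L^{-d}\sum_{z^2,z^3}\psi\bigl(L^d\re(e^{\ii\alpha}(b_{z^2}-b_{z^3}))\bigr).
\]
Since $|b_{z^2}-b_{z^3}|\asymp1$, this function has mean $\lesssim1$ on the circle and Lipschitz constant $\lesssim L^{2d}$.

Let $\alpha=\phi+\Theta_y$ and $\alpha'=\phi+\Theta_{y'}$. The weight of the triple is
\[
L^{-(k-1)}\cdot L^{-2d}\psi\bigl(L^d\re(e^{\ii\alpha}(b_{z^2}-b_{z^3}))\bigr)\cdot L^d\psi\bigl(L^d(\Delta(y',y)+c)\bigr),
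\]
where $c=\re(e^{\ii\alpha'}b_{z^1}-e^{\ii\alpha}b_{z^3})\in[-2,2]$. The sum over $z^1,z^2,z^3$ is therefore
\[
L^{-(k-1)}\rho(\alpha)\Psi(\Delta(y',y)),
\]
where $\Psi$ is as in Lemma~\ref{lem:cancel} with $p=2$ and depends only on $\alpha,\alpha'$.

Now fix the newborn prefix $\bv$ of $(y',y)$ and its later types $\omega$. Together with $\phi$, these determine $\alpha$ and $\alpha'$. When the extensions to level $k-1$ are regular, Lemmas~\ref{lem:cancel} and~\ref{lem:freeze} give
\[
\Sigma_{k-1}(\Psi)\le G_{k-1}+CL^{4d-W/4}G_{k-1-W}\le G_{j+W}+2n^{-10}G^*,
\]
because $4d-W/4\le4-w$. Hence
\[
\E_\phi Y_l\le\sum_{\bv}\E_\phi\E_\omega\bigl[\rho(\alpha)(G_{j+W}+2n^{-10}G^*)\bigr].
\]
Condition on $\phi$ and on the types up to level $j+W$. This fixes the second factor. The angle $\alpha$ still contains the angles of $k-1-j-W\ge\sqrt n/2$ independent types. By Lemma~\ref{lem:mixing} and \eqref{eq:sizes}, the conditional expectation of $\rho(\alpha)$ is $\lesssim1$. Now \eqref{eq:initial} gives $\E_\phi Y_l\lesssim1$.
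\end{proof}

\section{Crowded cylinders and the upper bound}\label{sec:upper}
\begin{proposition}\label{prop:crowded}
There is $c_0\in(0,1)$ such that, for all sufficiently large $n$ and every $\theta$, at least $c_0L^{2n}$ words $u\in\cA^{2n}$ satisfy
\begin{equation}\label{eq:crowded}
\#\{v\in\cA^{2n}:|\pi_\theta(b_u-b_v)|\le4L^{-2n}\}\ge c_0n.
\end{equation}
\end{proposition}
\begin{proof}
For $1\le i\le n$, let $\cS_i\subset\cA^i$ be the set of words belonging to a close critical tuple. Lemmas~\ref{lem:pairs} and~\ref{lem:critical} give
\begin{equation}\label{eq:removed}
\E_\phi\sum_{i=1}^nL^{-i}\#\cS_i\lesssim n^{-16}.
\end{equation}
Call a word \emph{clean} if none of its prefixes, including itself, lies in any $\cS_i$. A close tuple of clean words is regular, since a minimal faulty subtuple would be close and critical.

For clean $u\in\cA^m$, $m\le n$, let $\nu(u)$ count the clean $v\in\cA^m$ with $|x_u-x_v|\le4L^{-m}$. Put $\nu(u)=0$ for all other words.

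\emph{Second moment.} Partition $\R$ into intervals $I$ of length $L^{-m}$, and let $n_I$ count the clean $u\in\cA^m$ with $x_u\in I$. Then
\[
\sum_u\nu(u)^2\lesssim\sum_In_I^3\lesssim L^m+\sum_In_I(n_I-1)(n_I-2).
\]
The triples counted by the last sum are close and regular. Lemma~\ref{lem:triples} therefore yields
\begin{equation}\label{eq:second}
\E_\phi\,L^{-m}\sum_{u\in\cA^m}\nu(u)^2\lesssim n^2,\qquad0\le m\le n.
\end{equation}

\emph{First moment.} By Lemma~\ref{lem:pairs}, the regular pairs of level $n$ have expected weight $\gtrsim n$. We show that those containing a word that is not clean contribute $O(1)$. By Lemma~\ref{lem:freeze}, \eqref{eq:crude}, and \eqref{eq:sizes}, the regular extensions to level $n$ of any one pair of level $i$ have weight at most
\begin{equation}\label{eq:future}
2\E_\omega G^*\lesssim H^{2W}L^{-i}\lesssim n^{1/10}L^{-i}.
\end{equation}
Take a regular pair of level $n$ and positive weight whose words are not both clean. Let $i$ be the first level at which one of its prefixes lies in $\cS_i$.

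Suppose first that the pair is born at some $j>i$. Each word of $\cS_i$ has $\lesssim L^{j-i}$ newborn pairs of level $j$ below it. By \eqref{eq:future} and \eqref{eq:removed}, the expected weight in this case, summed over $i$ and $j$, is $\lesssim n^{11/10}n^{-16}$.

Otherwise the two prefixes of length $i$ are distinct. Their parents, which may coincide, are clean and close. The number of such pairs of prefixes is at most $2L\sum_{v\in\cS_i}\nu(v|i-1)$. By Cauchy--Schwarz, \eqref{eq:removed}, and \eqref{eq:second},
\[
\E_\phi\,L^{-i}\sum_{v\in\cS_i}\nu(v|i-1)\lesssim n^{-8}\cdot n.
\]
By \eqref{eq:future}, the expected weight in this case, summed over $i$, is $\lesssim n^{11/10}n^{-7}$.

Thus pairs of clean words of length $n$ have expected weight $\gtrsim n$, and so
\begin{equation}\label{eq:first}
\E_\phi\,L^{-n}\sum_{u\in\cA^n}\nu(u)\gtrsim n.
\end{equation}
The Paley--Zygmund inequality, with \eqref{eq:second} and \eqref{eq:first}, shows that $\nu(u)\ge c_0n$ for a proportion at least $c_0$ of all $(z,u)\in\cA^n\times\cA^n$. Here $z$ is the word in \eqref{eq:phi}. Since $\pi_\theta(b_{zu}-b_{zv})=L^{-n}(x_u-x_v)$, the corresponding words $zu$ satisfy \eqref{eq:crowded}.
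\end{proof}

\begin{theorem}\label{thm:upper}
For all $N\ge1$, one has $A_N:=\sup_\theta\cH^1(\pi_\theta(E_N))\lesssim1/N$.
\end{theorem}
\begin{proof}
Let $N$ be large and put $n=\lfloor c_0N/4\rfloor\ge c_0N/8$. Fix $\theta$. Among the projected centers of the words satisfying \eqref{eq:crowded}, choose a maximal $9L^{-2n}$-separated set. It has at most $L^{2n}/(c_0n)$ points. The intervals of radius $10L^{-2n}$ about them cover the projections of all these disks, and have total length at most $20/(c_0n)$.

At most $(1-c_0)L^{2n}$ disks of depth $2n$ remain. The part of $E_N$ in each is a rotated copy of $L^{-2n}E_{N-2n}$. Hence
\[
A_N\le\frac{20}{c_0n}+(1-c_0)A_{N-2n}.
\]
Since $N-2n\ge(1-c_0/2)N$, we obtain
\[
NA_N\le\frac{160}{c_0^2}+\frac{1-c_0}{1-c_0/2}\,(N-2n)A_{N-2n}.
\]
The last fraction is less than one. By induction, $NA_N$ is bounded.
\end{proof}

\section{The lower bound in every direction}\label{sec:lower}
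Inequality \eqref{eq:mattila} controls only the average over directions. To treat each direction, we repeat the count of pairs with windows that grow with the level.

\begin{theorem}\label{thm:lower}
For all $N\ge1$, one has $\inf_\theta\cH^1(\pi_\theta(E_N))\gtrsim1/N$.
\end{theorem}
\begin{proof}
Let $\phi$ be as in \eqref{eq:phi}. The integer $n$ will now be a large constant, independent of $N$ and $\theta$. Put $s_m:=\lceil2000\log_q(n+m)\rceil$. A pair of level $m$, born at a level at most $m-s_m$, is \emph{defective} if one of the following holds.
\begin{enumerate}
\item[(D1)] More than $s_m/60$ levels of its $s_m$-window are parallel.
\item[(D2)] Condition (D1) fails and $\cE_{s_m}>L^{-s_m/4}$.
\end{enumerate}

\emph{Pairs without defects.} Let $\bv=(ya,ya')$ be newborn of level $j$, with later types $\omega$. The sequence $m-s_m$ is nondecreasing. Let $j'$ be the least $m$ with $m-s_m\ge j$, so that $j'\le j+2s_j$, and now put $G^*:=\sum_{l=j}^{j'}G_l$. Suppose that $m\ge j'$ and no defect occurs before level $m$. Then \eqref{eq:increment} gives
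\[
|G_{l+1}-G_l|\lesssim(n+l)^{-20}G_{l-s_l},\qquad j'\le l<m.
\]
The induction in Lemma~\ref{lem:freeze} yields
\begin{equation}\label{eq:freeze2}
G_m\le G_{j'}+(n+j)^{-10}G^*\le2G^*.
\end{equation}
The quantity $G_l$ depends on $\phi$ and $y$ only through $\phi+\Theta_y$. For uniform $y\in\cA^{j-1}$, this angle involves $J=n+j-1$ independent types, and $J^{-q/5}\lesssim L^{-10s_j}$. The computation of \eqref{eq:initial} therefore gives, for all $a,a',\omega$,
\begin{equation}\label{eq:initial2}
\E_\phi\sum_yG_l\lesssim1,\qquad j\le l\le j'.
\end{equation}
Summing over $j\le N$, we see that the pairs of level $N$ with no defective prefix have expected weight $\lesssim N$.

\emph{First defects.} Consider the pairs of level $m$, born at $j$, whose first defect occurs at $m$. Condition (D1) depends only on $a,a',\omega$. By Lemma~\ref{lem:parallel}, \eqref{eq:freeze2}, and \eqref{eq:initial2}, it contributes expected weight $\lesssim s_m(n+m)^{-20}$.

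For (D2), let $\phi$, $y$, and $\omega$ be random. Call a position \emph{common} if it is one of the $n+j-1$ positions of $z$ and $y$, or if it lies in $(j,m-s_m]$ and the two words have the same type there. The number of common positions dominates a binomial variable with parameters $n+m-s_m-1$ and $1/q$. It is therefore at least $\sqrt{n+m}$, except with probability $O(e^{-c(n+m)})$.

Condition on the set of common positions and on the types at all other positions. This determines whether (D1) holds. The types at the common positions remain independent and uniform. They rotate both words equally throughout the window, and so act as a shift of the angle $\phi$. Thus \eqref{eq:markov} shows that (D2) has probability $\lesssim L^{-s_m/4}$. By \eqref{eq:crude}, $G^*\lesssim q^{8s_m}L^{-j}$. Hence (D2) contributes expected weight $\lesssim q^{8s_m}L^{-s_m/4}\le q^{-s_m}$.

Summing over all $j\le m$, the pairs at their first defect have expected weight $\lesssim n^{-17}$, with a constant independent of $n$.

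\emph{Selection of cylinders.} Discard every word with a prefix belonging to a close pair at its first defect. Fix $n$ so large that, for every $N$, the expected proportion of discarded words in $\cA^N$ is at most $1/2$. Let $f$ be the sum of the indicator functions of $\pi_{-\phi}(D_u)$ over the remaining $u\in\cA^N$. Then $\E_\phi\int f\ge1$. Two remaining words whose projected disks meet are close, so their pair has no defective prefix. It follows that $\E_\phi\int f^2\lesssim N$, and Cauchy--Schwarz gives
\[
\E_\phi\cH^1(\pi_{-\phi}(E_N))\gtrsim1/N.
\]

Finally, choose one word $z\in\cA^n$ for each of the $q^n$ type sequences, so that the intervals $\pi_\theta(D_z)$ are disjoint. This can be done greedily when $n$ is large. Indeed, by Lemma~\ref{lem:thin} the earlier choices exclude $O(q^nH^n)$ words, while each type sequence has $(L/q)^n$ words. The angles $\Theta_z-\theta$ of the chosen words have exactly the distribution of $\phi$. Therefore
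\[
\cH^1(\pi_\theta(E_N))\ge\cH^1(\pi_\theta(E_{n+N}))\ge(q/L)^n\,\E_\phi\cH^1(\pi_{-\phi}(E_N))\gtrsim1/N,
\]
because $n$ is fixed.
\end{proof}

\section{Proofs of the main results}\label{sec:conclusion}
\subsection{The planar set}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:separation} gives the separation. The similarity dimension is one, so $0<\cH^1(E)<\infty$ by \cite{Hutchinson}. Since $E\subset\frac34D$,
\[
\Nbd{L^{-N}/4}{E}\subset E_N\subset\Nbd{2L^{-N}}{E}.
\]
Theorems~\ref{thm:upper} and~\ref{thm:lower} now give \eqref{eq:main} for small $\delta$. For the remaining $\delta$, the projected length lies between $2\delta$ and $4$. In particular, every projection of $E$ is null. As $\cH^1(E)>0$, the set is noncollinear, and Besicovitch's projection theorem shows that it is purely unrectifiable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capacity}]
We use \cite[Theorem~6.1]{JMMR}. It concerns $L$ orientation-preserving similarities of ratio $L^{-1}$ that map $D$ to disjoint disks in its interior. If their attractor $K$ is noncollinear, it gives $\gamma(\Nbd{\delta}{K})\asymp(\log\delta^{-1})^{-1/2}$ for all small $\delta$. Theorem~\ref{thm:main} verifies these hypotheses for $E$, and averaging \eqref{eq:main} gives the claim for small $\delta$. For the remaining $\delta<1$, both sides are comparable to one.
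\end{proof}

\subsection{Higher dimensions}
\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We follow \cite[Section~8]{JMMR}. The set $E^{(k)}$ is invariant under the $L^k$ similarities
\[
(x,y,y')\mapsto\bigl(F_a(x),L^{-1}(y+v),L^{-1}y'\bigr),\qquad a\in\cA,\quad v\in\{0,\ldots,L-1\}^{k-1}.
\]
They satisfy the open set condition with the set $\operatorname{int}D\times(0,1)^{k-1}\times(-1,1)^{d-k-1}$. Thus $0<\cH^k(E^{(k)})<\infty$.

Every $V\in\mathcal G(d,k)$ contains a unit vector $e$ perpendicular to the $k-1$ cube directions. On $E^{(k)}$, the coordinate along $e$ is $t\pi_\theta(x)$ for some $\theta$ and some $|t|\le1$. By \eqref{eq:main}, the set $\pi_\theta(E)$ is covered by $O((\delta\log\delta^{-1})^{-1})$ intervals of length $\delta$. The $e$-coordinates of $P_V(\Nbd{\delta}{E^{(k)}})$ therefore form a set of length $\lesssim(\log\delta^{-1})^{-1}$. The sections perpendicular to $e$ have $(k-1)$-dimensional measure $O_k(1)$, so Fubini's theorem gives the upper bound.

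For the lower bound, let $V$ be spanned by the real axis and the cube directions. The projection then contains $\pi_0(\Nbd{\delta}{E})\times[0,1]^{k-1}$, and \eqref{eq:main} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} M. Bateman and A. Volberg, \emph{An estimate from below for the Buffon needle probability of the four-corner Cantor set}, Math. Res. Lett. 17 (2010).
\bibitem{BLV} M. Bond, I. \L aba, and A. Volberg, \emph{Buffon's needle estimates for rational product Cantor sets}, Amer. J. Math. 136 (2014).
\bibitem{Cassels} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.
\bibitem{CDD} A. Chang, D. D\k{a}browski, and G. Del Nin, \emph{Favard length of non-homogeneous random disc-like Cantor sets}, arXiv:2609.33557.
\bibitem{CSS} A. Chang, P. Shmerkin, and V. Suomala, \emph{Sharp Favard length of random Cantor sets}, arXiv:2512.17753.
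\bibitem{Eroglu} K. I. Ero\u glu, \emph{On planar self-similar sets with a dense set of rotations}, Ann. Acad. Sci. Fenn. Math. 32 (2007).
\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin, and A. Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, Nonlinearity 29 (2016).
\bibitem{HS} D. Hensley and F. E. Su, \emph{Random walks with badly approximable numbers}, in Unusual Applications of Number Theory, Amer. Math. Soc., 2004.
\bibitem{Hutchinson} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981).
\bibitem{JMMR} K. Jia, L. Mangiapanello, C. Marshall, and V. Risner, \emph{Nearly sharp uniform projection bounds and superlinear Vitushkin inequalities for deterministic self-similar sets}, arXiv:2610.22908.
\bibitem{JS} X. Jin and T. Sahlsten, \emph{Diophantine conditions for absolute continuity of projections for self-similar measures}, arXiv:2611.12607.
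\bibitem{Marshall} C. Marshall, \emph{Improved power laws for the Favard length problem in all dimensions}, arXiv:2509.02882.
\bibitem{Mat} P. Mattila, \emph{Orthogonal projections, Riesz capacities, and Minkowski content}, Indiana Univ. Math. J. 39 (1990).
\bibitem{Maynard} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. 217 (2019).
\bibitem{NPV} F. Nazarov, Y. Peres, and A. Volberg, \emph{The power law for the Buffon needle probability of the four-corner Cantor set}, Algebra i Analiz 22 (2010).
\bibitem{PS} Y. Peres and B. Solomyak, \emph{How likely is Buffon's needle to fall near a planar Cantor set?}, Pacific J. Math. 204 (2002), 473--496.
\bibitem{VV} D. Vardakis and A. Volberg, \emph{The Buffon's needle problem for random planar disk-like Cantor sets}, arXiv:2205.14559.
\bibitem{Zhang} S. Zhang, \emph{The exact power law for Buffon's needle landing near some random Cantor sets}, arXiv:1801.06904.
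\end{thebibliography}
\end{document}
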